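\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\par\rightline{$\blacksquare$}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{col}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\va{\varepsilon}

\begin{document}

\title{\bf An exact criterion for the cylindrical c\`adl\`ag property of diagonal L\'evy-type evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solution $X$ of a linear equation in a Hilbert space with a negative diagonal operator and a noise whose coordinates are arbitrary independent L\'evy processes. For a fixed vector $z$ we give an explicit necessary and sufficient condition for $\langle z,X\rangle$ to have a c\`adl\`ag modification. When the condition fails, the paths are unbounded on every interval. Symmetry is not assumed, and Gaussian parts and drifts are allowed. We deduce a characterization of the cylindrical c\`adl\`ag property in terms of the coefficients of the equation alone. The same criterion describes the superpositions of Ornstein--Uhlenbeck processes that have c\`adl\`ag paths.
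\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space with an orthonormal basis $(e_n)$, and consider the equation
\begin{equation}
dX_t=AX_t\,dt+dZ_t,\qquad X_0=0,\quad t\in[0,1].
\end{equation}
We work in the diagonal case. Thus $Ae_n=-\gamma_ne_n$ with $\gamma_n>0$, and $Z$ is the formal sum $\sum_nZ^{(n)}e_n$ of independent real L\'evy processes. The process $Z^{(n)}$ has Gaussian variance $q_n$, L\'evy measure $\nu_n$ and an arbitrary drift. For $z\in H$ put $z_n=\langle z,e_n\rangle$ and
\begin{equation}\label{e:Y}
Y_t=\langle z,X_t\rangle=\sum_nz_nX^{(n)}_t,\qquad X^{(n)}_t=\int_0^te^{-\gamma_n(t-s)}\,dZ^{(n)}_s .
\end{equation}

Even if $X$ takes values in $H$, it often has no c\`adl\`ag modification in $H$, see \cite{six,LZ1}, and see \cite{IMMTZ} for Gaussian noise. Peszat and Zabczyk \cite{PZ} therefore studied a weaker property: $X$ is \emph{cylindrically c\`adl\`ag} if $Y$ has a c\`adl\`ag modification for every $z\in H$. After the work of Liu and Zhai \cite{LZ2}, the closest results to ours are those of Bednorz, G\l{}owienko and Talarczyk \cite{BGT}, who treat symmetric processes $Z^{(n)}$ without Gaussian part. If $Y$ has a c\`adl\`ag modification, then
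\begin{equation}\label{e:oldnec}
\sum_n\nu_n(\{y:|z_ny|>\va\})<\infty\qquad\text{for every }\va>0
\end{equation}
(see \cite{LZ2} and \cite[Theorem 3.1]{BGT}). The main theorem of \cite{BGT}, Theorem 4.1 there, says that such a modification exists if
\begin{equation}\label{e:oldsuf}
\sum_n\int(|z_ny|^2\wedge1)\,\nu_n(dy)<\infty .
\end{equation}
The two conditions coincide for $\alpha$-stable noise. For general noise they do not, and \cite{BGT} presents \eqref{e:oldsuf} as a partial answer to Question 3 of \cite{PZ}.

We close this gap for all diagonal equations. Theorems \ref{thm:nec} and \ref{thm:suf} show that
\begin{center}
\emph{$Y$ has a c\`adl\`ag modification if and only if \eqref{J} and \eqref{G} hold,}
\end{center}
where \eqref{J} and \eqref{G} are two summability conditions on $\gamma_n,q_n,\nu_n,z_n$, stated in Section \ref{s:rep}. If either fails, $Y$ is a.s.\ unbounded on every interval. Unlike \eqref{e:oldnec} and \eqref{e:oldsuf}, the answer depends on the eigenvalues. For instance, let $\gamma_n=n^2$ and let $z_nZ^{(n)}$ jump at rate one by $\pm b_n$, with $b_n$ nonincreasing. Then \eqref{e:oldnec} means $b_n\to0$ and \eqref{e:oldsuf} means $\sum b_n^2<\infty$, while the exact condition is $\sum b_n/(n\log n)<\infty$.

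Theorem \ref{thm:cyl} removes the vector $z$ from the criterion and characterizes the cylindrical c\`adl\`ag property itself. As a special case, an $H$-valued solution driven by identically distributed $Z^{(n)}$ is cylindrically c\`adl\`ag if and only if $\nu_1(|y|>r)=O(r^{-2})$ as $r\to\infty$. Equations that are not diagonal are not considered here.

For Gaussian noise the criterion for $Y$ reduces to the classical condition of Fernique and of Marcus and Shepp \cite{F,MS}. Expected suprema of general symmetric infinitely divisible processes are described by the decomposition theorem of Bednorz and Martynek \cite{BM}. That description involves an optimization over decompositions and chaining functionals, and we do not use it. Our proofs are elementary. As in the theory of random Fourier series \cite{K}, we group the eigenvalues into blocks of doubly exponential length. For necessity we show that each block forces an increase of the function $t\mapsto\E\sup_{s\le t}Y_s$. This adapts the idea of Fernique's lower bound for stationary Gaussian processes \cite{F}. For sufficiency we cut the large jumps into slices, arranged so that slices of the same kind are well separated in time.

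The proofs never use that the set of eigenvalues is countable. They therefore apply also to superpositions of Ornstein--Uhlenbeck processes, for which sufficient conditions were recently given by Grahovac, Kevei and Sauri \cite{GKS}.

Section \ref{s:rep} contains a representation of $Y$ and the two conditions. Their necessity is proved in Section \ref{s:nec} and their sufficiency in Section \ref{s:suf}. Section \ref{s:cyl} deals with the cylindrical c\`adl\`ag property and Section \ref{s:sup} with superpositions.

\section{Representation of the solution}\label{s:rep}

To give a meaning to $Y$, we assume that the series $\sum_nz_nX_1^{(n)}$ converges in probability in every order. If $X$ is $H$-valued, this holds for all $z\in H$ by the Cauchy--Schwarz inequality. For symmetric noise it is equivalent to convergence in the given order.

Define a measure $q$ on $(0,\infty)$ and a measure $\mu$ on $(0,\infty)\times(\R\setminus\{0\})$ by
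\begin{equation}\label{e:qmu}
q=\sum_nz_n^2q_n\delta_{\gamma_n},\qquad \mu(B)=\sum_n\nu_n(\{y:(\gamma_n,z_ny)\in B\}).
\end{equation}
We call any pair $(q,\mu)$ of measures on these spaces \emph{admissible} if
\begin{equation}\label{e:adm}
\int\frac{q(d\gamma)}{1+\gamma}+\int\!\!\int_0^1(y^2e^{-2\gamma s}\wedge1)\,ds\,\mu(d\gamma,dy)<\infty .
\end{equation}
In particular, an admissible pair satisfies
\begin{equation}\label{e:loc}
\int\frac{y^2\wedge1}{1+\gamma}\,\mu(d\gamma,dy)<\infty .
\end{equation}
The \emph{noise} of such a pair consists of a Gaussian white noise $W$ with control measure $ds\,q(d\gamma)$ and an independent Poisson random measure $\pi$ with intensity $ds\,\mu(d\gamma,dy)$. Let $\tilde\pi$ be the compensated measure. For a function $g=g(s,\gamma)$ we write
\[
\Lambda(g)=\int g\,dW+\int_{|y|\le1}yg\,d\tilde\pi+\int_{|y|>1}yg\,d\pi ,
\]
and we put $f_t(s,\gamma)=e^{-\gamma(t-s)}1_{\{0<s\le t\}}$. The variable $\Lambda(f_t)$ is well defined for $t\le1$. Indeed, the first two integrals exist in $L^2$. The third is an absolutely convergent sum, because
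\[
\int_0^1(|y|e^{-\gamma s}\wedge1)\,ds\le2\int_0^1(y^2e^{-2\gamma s}\wedge1)\,ds\qquad\text{for }|y|>1 .
\]

\begin{prop}\label{p:rep}
The pair \eqref{e:qmu} is admissible. Moreover, there is a continuous deterministic function $D$ such that for every $t\in[0,1]$
\begin{equation}\label{e:rep}
Y_t=D(t)+\Lambda(f_t)\qquad\text{a.s.}
\end{equation}
\end{prop}

\begin{proofof}{Proposition \ref{p:rep}}
The partial sums of $\sum_nz_nX^{(n)}_1$ are infinitely divisible and converge in law. Hence their Gaussian variances, and the integrals of $x^2\wedge1$ against their L\'evy measures, are bounded \cite[Theorem 8.7]{Sato}. This is \eqref{e:adm}.

The L\'evy--It\^o decomposition of $z_nZ^{(n)}$ gives
\[
z_nX_t^{(n)}=\beta_n\frac{1-e^{-\gamma_nt}}{\gamma_n}+\Lambda_n(f_t),
\]
where $\beta_n\in\R$ and $\Lambda_n$ corresponds to the $n$th terms in \eqref{e:qmu}. The series $\sum_n\Lambda_n(f_t)$ converges to $\Lambda(f_t)$ in probability, in every order. So the series of the deterministic terms converges at $t=1$ in every order, hence absolutely. It therefore converges uniformly on $[0,1]$.
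\end{proofof}

From now until the end of Section \ref{s:suf}, $Y$ is any process of the form \eqref{e:rep}, with $(q,\mu)$ admissible and $D$ continuous.

Suppose for a moment that $q$ and $\mu$ are carried by a bounded range of $\gamma$. By \eqref{e:loc}, $\pi$ has finitely many points with $s\le1$ and $|y|>1$. After these are removed, the identity $f_t=1_{(0,t]}-\int_0^t\gamma f_u\,du$ and the stochastic Fubini theorem give
\begin{equation}\label{e:MV}
\Lambda(f_t)=M_t-\int_0^tV_u\,du,\qquad M_t=\Lambda(1_{(0,t]}),\quad V_u=\Lambda(\gamma f_u),
\end{equation}
where $M$ is a square integrable L\'evy martingale. Thus the part of $Y$ that comes from a bounded range of $\gamma$ has a c\`adl\`ag version, which jumps by $y$ at time $s$ for each of its points $(s,\gamma,y)$. We always use this version.

We now state the conditions. For $m=0,1,\ldots$ put
\[
N_m=\exp(2^m),\qquad \Gamma_m=[N_m,N_{m+1}),
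\]
so that $N_{m+1}=N_m^2$. For $\lambda\ge0$ let
\[
\Psi_m(\lambda)=\frac{\lambda^2}2\int_{\Gamma_m}\frac{q(d\gamma)}\gamma+\int_{\gamma\in\Gamma_m}\frac{(\cosh(\lambda y)-1)\wedge\sqrt\gamma}{\gamma}\,\mu(d\gamma,dy).
\]
Define
\begin{align*}
J(k,m)&=\inf\{x>0:\ \mu(N_k\le\gamma<N_m,\ |y|>x)\le N_k\},\qquad k<m,\\
G(m)&=\inf\{x>0:\ \Psi_m(2^m/x)\le2^m\}.
\end{align*}
These numbers are finite by \eqref{e:adm} and \eqref{e:loc}. The two conditions are
\begin{gather}
\sum_iJ(k_i,k_{i+1})<\infty\quad\text{for all integers }0\le k_1<k_2<\cdots,\tag{J}\label{J}\\
\sum_mG(m)<\infty .\tag{G}\label{G}
\end{gather}

Their meaning is as follows. A point $(s,\gamma,y)$ of $\pi$ adds to $Y$ a pulse of height $y$ and width $1/\gamma$. In a time interval of length $1/N_k$ one can expect a pulse of height $J(k,m)$ and width at least $1/N_m$. Inside this pulse one can look for a narrower one, and so on. Condition \eqref{J} says that the towers built in this way have finite height. The number $G(m)$ measures the height produced by the Gaussian part and by the accumulation of frequent pulses within the single block $\Gamma_m$.

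\section{Necessary condition}\label{s:nec}

The two conditions already follow from boundedness of the paths on some interval.

\begin{theorem}\label{thm:nec}
Suppose that $\P(\sup_{t\in[a,b]\cap\Q}|Y_t|<\infty)>0$ for some $0\le a<b\le1$. Then \eqref{J} and \eqref{G} hold. Consequently, if either condition fails, every modification of $Y$ is a.s.\ unbounded on every nondegenerate subinterval of $[0,1]$.
\end{theorem}

\begin{rem}\label{r:tail}
Condition \eqref{J} implies that $\mu(|y|>\va)<\infty$ for every $\va>0$, which is \eqref{e:oldnec}. Otherwise, by \eqref{e:loc}, for every $k$ there would be an $m>k$ with $J(k,m)\ge\va$.
\end{rem}

We will use repeatedly the fact that, if $U$ and $U'$ are independent and $U'$ is symmetric, then
\begin{equation}\label{e:sym}
\P(\|U\|>x)\le2\P(\|U+U'\|>x).
\end{equation}
We also need two lemmas. The first is a standard inequality of the type due to Kahane and Hoffmann-J{\o}rgensen \cite{K,HJ}.

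\begin{lem}\label{l:HJ}
Let $\xi$ be a symmetric infinitely divisible vector in a finite-dimensional normed space, with L\'evy measure carried by the closed ball of radius $x$. Then $\P(\|\xi\|>2jx)\le(2\P(\|\xi\|>x))^j$ for $j=1,2,\ldots$
\end{lem}

\begin{proofof}{Lemma \ref{l:HJ}}
Let $(\xi_u)$ be a L\'evy process with $\xi_1$ distributed as $\xi$, and let $S=\sup_{u\le1}\|\xi_u\|$. When the norm first exceeds $x$, it is at most $2x$. The strong Markov property gives $\P(S>2jx)\le\P(S>x)\P(S>2(j-1)x)$. Finally, $\P(S>x)\le2\P(\|\xi\|>x)$ by L\'evy's inequality.
\end{proofof}

The second lemma is the main step. We call $\mu$ symmetric if it is invariant under $y\mapsto-y$.

\begin{lem}\label{l:gain}
Assume that $D=0$, that $\mu$ is symmetric, and that $\gamma$ and $|y|$ are bounded on the supports of $q$ and $\mu$. Put $\omega(t)=\E\sup_{s\le t}Y_s$.
\begin{itemize}
\item[(a)] If $0<h\le t\le1/3$, $x>0$ and $\mu(\gamma\le1/h,\ |y|>x)\ge1/t$, then
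\[
x\le9(\omega(3t)-\omega(h)).
\]
\item[(b)] Let $0<h\le\ell$ and $\delta>0$, and let $K\ge1$ be an integer with $(2K+1)\ell\le1$. There is a function $\kappa$ with $e^{-\gamma h}\le\kappa(\gamma)\le1$ such that $\xi=\Lambda(\kappa f_\ell)$ satisfies
\[
x\big(1-\P(\xi\le x)^K\big)\le\omega((2K+1)\ell)-\omega(h)+\delta\qquad\text{for all }x>0 .
\]
\end{itemize}
\end{lem}

\begin{proofof}{Lemma \ref{l:gain}}
The function $\omega$ is finite, by \eqref{e:MV} and the boundedness of the jumps.

(a) The set $B=\{\gamma\le1/h,\ |y|>x\}$ has finite measure. Let $(\sigma,\gamma,y)$ be the first point of $\pi$ in $(t,\infty)\times B$, and let $F=\{\sigma\le2t,\ y>0\}$. Then $\P(F)\ge(1-e^{-1})/2>e/9$. For $0\le u\le h$ write
\[
Y_{\sigma+u}=R_u+ye^{-\gamma u}+Y'_u,
\]
where $R$ comes from the noise strictly before $\sigma$ and $Y'$ from the noise strictly after $\sigma$. By the strong Markov property, $Y'$ is a copy of $Y$ independent of $(\sigma,\gamma,y,R)$. Conditioning on $(\sigma,\gamma,y)$ affects the noise before $\sigma$ only by removing the points in the symmetric set $(t,\sigma)\times B$. So $R$ is conditionally symmetric and centered.

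Let $S=\sup_{s\le3t}Y_s$. On $F$ we have $ye^{-\gamma u}\ge x/e$ for $u\le h$, and the conditional Jensen inequality gives
\[
\E[S;F]\ge\P(F)(\omega(h)+x/e).
\]
The event $F$ is independent of the noise on $(0,h]$, so $\E[S;F^c]\ge\P(F^c)\omega(h)$. Adding the two inequalities, we get $\omega(3t)\ge\omega(h)+x/9$.

(b) Since $Y$ is c\`adl\`ag, there is a random time $\tau$ with $\E Y_\tau\ge\omega(h)-\delta$ which takes finitely many values in $[0,h]$ and is a function of the noise on $(0,h]$. Put $\kappa(\gamma)=\E e^{-\gamma\tau}$.

Let $s_l=2l\ell$ for $0\le l\le K$. Let $(Y^l,\tau_l)$ be the copy of $(Y|_{[0,h]},\tau)$ built from the noise on $(s_l,s_l+h]$. For $1\le l\le K$ put
\[
I_l=(s_l-\ell,s_l],\qquad \xi_l=\Lambda(\kappa f_{s_l}1_{I_l}).
\]
The $\xi_l$ are independent copies of $\xi$. None of the intervals $I_j$ meets any of the intervals $(s_l,s_l+h]$. Let $F_l$ be the event that $l$ is the \emph{last} index with $\xi_l>x$, and let $F_0$ be the event that there is no such index. For $l\ge1$ and $0\le u\le h$,
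\[
Y_{s_l+u}=\Lambda(f_{s_l+u}1_{(0,s_l-\ell]})+\Lambda(e^{-\gamma u}f_{s_l}1_{I_l})+Y^l_u .
\]
We substitute $u=\tau_l$ and integrate over $F_l$. The event $F_l$ depends only on the noise on the intervals $I_j$ with $j\ge l$. Hence the first term, which is centered for each $u$, is independent of $(F_l,\tau_l)$ and contributes zero. The pair $(Y^l,\tau_l)$ is independent of the noise on $\bigcup_jI_j$. So the second term contributes $\E[\xi_l;F_l]\ge x\P(F_l)$, by the definition of $\kappa$, and the third contributes $\P(F_l)\E Y_\tau$.

Thus $S=\sup_{s\le(2K+1)\ell}Y_s$ satisfies $\E[S;F_l]\ge\P(F_l)(\E Y_\tau+x)$ for $l\ge1$. Also $\E[S;F_0]\ge\E[Y_\tau;F_0]=\P(F_0)\E Y_\tau$. Since $\P(F_0)=\P(\xi\le x)^K$, summing over $l$ proves (b).
\end{proofof}

\begin{proofof}{Theorem \ref{thm:nec}}

\emph{Step 1: reduction to the symmetric case.} We may take $a$ and $b$ rational. The part of $Y$ with $\gamma<N_m$ is bounded for each $m$. Boundedness on $[a,b]\cap\Q$ is therefore a tail event of the independent noises of the blocks $\Gamma_m$, and it has probability one.

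Let $\mu^s$ be the average of $\mu$ and its reflection in $y$. Let $Y^s$ be the process with characteristics $(q,\mu^s)$ and $D=0$. The difference of two independent copies of $Y$ has the law of the sum of two independent copies of $Y^s$. By \eqref{e:sym}, $Y^s$ is a.s.\ bounded on $[a,b]\cap\Q$. Next, $(Y^s_{a+t})_t$ is the sum of a copy of $Y^s$ and an independent symmetric process. So $Y^s$ is a.s.\ bounded on $[0,t_0]\cap\Q$, where $t_0=b-a$.

Replacing $\mu$ by $\mu^s$ changes neither $J$ nor $G$. We may thus assume that $Y=Y^s$ and $\|Y\|<\infty$ a.s., where $\|\cdot\|$ is the supremum norm over $[0,t_0]\cap\Q$.

\smallskip
\emph{Step 2: integrability.} Choose $R$ with $\P(\|Y\|>R/2)\le1/16$. By \eqref{e:sym}, the part of $Y$ with $\gamma<N_p$ has norm greater than $R/2$ with probability at most $1/8$. This part is c\`adl\`ag, so its norm does exceed $R/2$ if it has a jump of size greater than $R$. Hence
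\[
1-\exp\big(-t_0\,\mu(\gamma<N_p,\ |y|>R)\big)\le1/8\qquad\text{for all }p,
\]
and $\mu(|y|>R)<\infty$.

Let $\hat Y^p$ be obtained from $Y$ by discarding all the noise with $\gamma\ge N_p$ and all the points with $|y|>R$. Again $\P(\|\hat Y^p\|>R)\le1/8$. Lemma \ref{l:HJ}, applied to finite sets of times with the maximum norm, gives $\P(\|\hat Y^p\|>2jR)\le4^{-j}$. So the functions $\omega_p(t)=\E\sup_{s\le t}\hat Y^p_s$ are uniformly bounded on $[0,t_0]$. They increase with $p$, by Jensen's inequality. For large $k$ put
\[
w_k=\lim_{p\to\infty}\omega_p(1/N_k).
\]
This sequence is finite, nonnegative and nonincreasing.

\smallskip
\emph{Step 3: condition \eqref{J}.} Let $k\ge2$ be so large that $1/N_{k-1}\le t_0$ and $\mu(|y|>R)\le N_k/2$. If $m>k$ and $0<x<J(k,m)$, then $\mu(\gamma<N_m,\ x<|y|\le R)\ge N_k/2$. Apply Lemma \ref{l:gain}(a) to $\hat Y^p$, $p\ge m$, with $t=2/N_k$ and $h=1/N_m$, and let $p\to\infty$. Since $3t\le1/N_{k-1}$, we obtain
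\begin{equation}\label{e:Jw}
J(k,m)\le9(w_{k-1}-w_m).
\end{equation}
In a sum $\sum_i(w_{k_i-1}-w_{k_{i+1}})$, each difference $w_j-w_{j+1}$ is counted at most twice. This proves \eqref{J}.

\smallskip
\emph{Step 4: condition \eqref{G}.} The numbers $x_m=9(w_{m-2}-w_{m+1})+2^{-m}$ are summable. Fix a large $m$, so that in particular $m\ge3$ and $x_m\le R$. By \eqref{e:Jw} we have $x_m>J(m-1,m+1)$, and so
\begin{equation}\label{e:few}
\mu(\gamma\in\Gamma_m,\ |y|>x_m)\le N_{m-1}=\sqrt{N_m}.
\end{equation}
Apply Lemma \ref{l:gain}(b) to $\hat Y^p$ with $\ell=1/N_m$, $h=1/N_{m+1}$ and $K=\lceil N_{m-2}\rceil$. Here $(2K+1)\ell\le1/N_{m-1}$. If $p>m$ is large and $\delta$ is small, the right-hand side in (b) is at most $x_m/9$. Then $\P(\xi\le x_m)^K\ge8/9$, which gives $\P(\xi>x_m)\le1/(8K)$.

Let $\xi'$ be the part of $\xi$ that comes from the Gaussian noise with $\gamma\in\Gamma_m$ and from the points with $\gamma\in\Gamma_m$, $|y|\le x_m$. By symmetry and \eqref{e:sym},
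\[
2\P(|\xi'|>x_m)\le1/K\le e^{-2^m/4}.
\]
The L\'evy measure of $\xi'$ is carried by $[-x_m,x_m]$. For $\lambda=2^m/(16x_m)$, Lemma \ref{l:HJ} yields
\[
\E e^{\lambda\xi'}\le\sum_{j\ge0}e^{(j+1)2^m/8}e^{-j2^m/4}\le e^{2^m/4}.
\]
On the other hand, $\kappa(\gamma)f_\ell(s,\gamma)\ge e^{-2}$ when $\gamma\in\Gamma_m$ and $\ell-1/\gamma<s\le\ell$. With $\lambda'=e^{-2}\lambda$, the L\'evy--Khintchine formula gives
\[
\log\E e^{\lambda\xi'}\ge\frac{\lambda'^2}2\int_{\Gamma_m}\frac{q(d\gamma)}\gamma+\int_{\gamma\in\Gamma_m,\,|y|\le x_m}\frac{\cosh(\lambda'y)-1}\gamma\,d\mu .
\]
By \eqref{e:few}, the points with $|y|>x_m$ contribute at most $1$ to $\Psi_m(\lambda')$. Hence $\Psi_m(\lambda')\le2^m/4+1\le2^m$, so $G(m)\le16e^2x_m$. This proves \eqref{G}.

The last assertion of the theorem follows by considering the countably many intervals with rational endpoints.
\end{proofof}

\section{Sufficient condition}\label{s:suf}

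The converse of Theorem \ref{thm:nec} needs no further assumption.

\begin{theorem}\label{thm:suf}
If \eqref{J} and \eqref{G} hold, then $Y$ has a c\`adl\`ag modification.
\end{theorem}

We first compare this with \eqref{e:oldsuf} and work out two examples. Put
\[
v_m=\int_{\Gamma_m}\frac{q(d\gamma)}\gamma+\int_{\gamma\in\Gamma_m}\frac{y^2\wedge1}\gamma\,d\mu .
\]

\begin{col}\label{c:gauss}
If $Y$ has a c\`adl\`ag modification, then $\sum_m(2^mv_m)^{1/2}<\infty$. The converse holds whenever
\begin{equation}\label{e:log}
\int_0^1\log\big(1+\mu(|y|>x)\big)\,dx<\infty .
\end{equation}
\end{col}

\begin{proofof}{Corollary \ref{c:gauss}}
We have $\Psi_m(\lambda)\ge\frac12(\lambda^2\wedge\sqrt{N_m})v_m$. Therefore $2^mv_m\le2G(m)^2+2\cdot4^mN_m^{-1/2}$, and the first claim follows from Theorem \ref{thm:nec}.

For the converse, let $\va_m=\inf\{x>0:\mu(|y|>x)\le N_{m-1}\}$ for $m\ge1$. If $x<\va_m$, then $2^m<2\log\mu(|y|>x)$. Hence $\sum_m2^m(\va_m\wedge1)$ is at most four times the integral in \eqref{e:log}. Since $J(k,m)\le\va_k$, condition \eqref{J} holds. If $\va_m\le1$ and $\lambda\va_m\le1$, splitting the integral at $|y|=\va_m$ gives $\Psi_m(\lambda)\le\lambda^2v_m+1$. So $G(m)\le2^m\va_m+(2^{m+1}v_m)^{1/2}$ for large $m$, and \eqref{G} holds.
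\end{proofof}

\begin{rem}
By the corollary, the process \eqref{e:Y} has a c\`adl\`ag modification as soon as, for some $p<\infty$ and $\delta>0$,
\begin{gather*}
\sum_n\int(|z_ny|^p\wedge1)\,\nu_n(dy)<\infty,\\
\sum_n\frac{\log^{1+\delta}(2+\gamma_n)}{1+\gamma_n}\Big(z_n^2q_n+\int(|z_ny|^2\wedge1)\,\nu_n(dy)\Big)<\infty .
\end{gather*}
When $q_n=0$, both conditions follow from \eqref{e:oldsuf}, so this special case already contains \cite[Theorem 4.1]{BGT}. Without the logarithm, the second condition is necessary for $Y$ to exist.
\end{rem}

\begin{ex}
Let $L^{(n)}$ be independent symmetric compound Poisson processes of rate one with jumps $\pm1$. Let $1\ge b_1\ge b_2\ge\dots>0$, and write $b(x)=b_{\lfloor x\rfloor}$. Take $Z^{(n)}=nb_nL^{(n)}$ and $z_n=1/n$. In both cases below $X$ is $H$-valued, because the noise is symmetric and \eqref{e:adm} holds even with all $z_n$ equal to $1$. The number $J(k,m)$ is the $(\lfloor N_k\rfloor+1)$th largest of the $b_n$ with $N_k\le\gamma_n<N_m$, and it is zero if there are not that many.

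\smallskip
(i) \emph{For $\gamma_n=n^2$, the process $Y$ has a c\`adl\`ag modification if and only if}
\[
\sum_{n\ge2}\frac{b_n}{n\log n}<\infty .
\]
Indeed, $J(k,m)\le b(N_k)$ and $J(k,k+2)\ge b(N_{k+1})$. So \eqref{J} is equivalent to $\sum_kb(N_k)<\infty$, and by condensation to the displayed condition. Moreover $\Psi_m(\lambda)\le2e^{\lambda b(N_{m-1})}/N_{m-1}$ for $m\ge1$. Hence $G(m)\le2b(N_{m-1})$, and \eqref{G} follows from \eqref{J}.

\smallskip
(ii) \emph{For $\gamma_n=e^n$, the process $Y$ has a c\`adl\`ag modification if and only if}
\[
\sum_ib(T_i)<\infty,\qquad\text{where } T_0=1,\quad T_{i+1}=e^{T_i}.
\]
Here $\Psi_m\le\sum_{n\ge2^m}e^{-n/2}$, so $G(m)=0$ for $m\ge1$. If $J(k,m)>0$, then $2^m>\exp(2^k)$ and $J(k,m)\le b(2^k)$. Hence the successive nonzero terms of any series in \eqref{J} are at most $b(T_0),b(T_1),\ldots$ Conversely, let $k_1=0$ and let $k_{i+1}$ be the least integer with $2^{k_{i+1}}>2N_{k_i}$. Then $2^{k_{i+1}}\le\exp\exp(2^{k_i})$, and so $J(k_i,k_{i+1})\ge b(2^{k_{i+1}})\ge b(T_{2i})$.

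\smallskip
By (ii), conditions \eqref{G} and \eqref{e:oldnec} together do not imply \eqref{J}. For Gaussian noise $J=0$ and $G(m)=(2^{m-1}v_m)^{1/2}$, so \eqref{J} does not imply \eqref{G}.
\end{ex}

In the proof of the theorem, the small jumps are handled by the following estimate.

\begin{lem}\label{l:small}
Let $G(m)<x\le1$. Let $U_t$ be the part of $\Lambda(f_t)$ that comes from the Gaussian noise with $\gamma\in\Gamma_m$ and from the compensated points with $\gamma\in\Gamma_m$, $|y|\le x$. Then
\[
\P\Big(\sup_{t\le1}|U_t|>30x\Big)\le12/N_m .
\]
\end{lem}

\begin{proofof}{Theorem \ref{thm:suf}}

\emph{Step 1: a summable majorant.} Let $\Theta_k$ be the supremum of the sums $\sum_iJ(k_i,k_{i+1})$ over all finite increasing sequences with $k_1\ge k$. If every $\Theta_k$ were infinite, we could concatenate finite sequences with sums at least $1$ and contradict \eqref{J}. So $\Theta_k<\infty$ for all $k$ from some $k_0$ on. The sequence $(\Theta_k)$ is nonincreasing, and $J(k,m)\le\Theta_k-\Theta_m$ for $k_0\le k<m$. For $k\ge k_0$ and $k_0\le j\le m$ put
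\[
c_k=2(\Theta_k-\Theta_{k+1})+G(k)+2^{-k},\qquad C(j,m)=c_j+\dots+c_m .
\]
By \eqref{G} the $c_k$ are summable. Increasing $k_0$, we may assume that $\sum_{k\ge k_0}c_k\le1$. Then
\begin{equation}\label{e:C}
2^{-j}\le C(j,m)\le1,\qquad J(j,m+1)<\tfrac12C(j,m).
\end{equation}

\emph{Step 2: separation of the large jumps.} For $j\ge k_0$ let
\[
B_j=\bigcup_{m\ge j}\{(\gamma,y):\ \gamma\in\Gamma_m,\ |y|>C(j,m)\}.
\]
We claim that
\begin{equation}\label{e:Bj}
\mu(B_j)\le(j+1)N_j .
\end{equation}
Divide the indices $m\ge j$ into classes $i=0,\ldots,j$, according to whether $2^{-i-1}<C(j,m)\le2^{-i}$. If $m$ is in class $i$, then $J(j,m+1)<2^{-i-1}$ by \eqref{e:C}, so
\[
\mu(N_j\le\gamma<N_{m+1},\ |y|>2^{-i-1})\le N_j .
\]
As $m$ runs through the class these sets increase, and they cover the corresponding part of $B_j$. Each class thus contributes at most $N_j$, which proves \eqref{e:Bj}.

The expected number of pairs of distinct points of $\pi$ in $(0,1]\times B_j$ whose times differ by at most $1/N_{j+2}$ is bounded by
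\[
2\mu(B_j)^2/N_{j+2}\le2(j+1)^2/N_j^2 .
\]
By the Borel--Cantelli lemma, the following holds almost surely. Each set $(0,1]\times B_j$ contains finitely many points, and for all large $j$ their times are more than $1/N_{j+2}$ apart.

\smallskip
\emph{Step 3: decomposition of a block.} For $m\ge k_0+2$ let $x_m=C(m-2,m)$. Then $G(m)<x_m\le1$ and $\sum_m x_m<\infty$. Call a pair $(\gamma,y)$ with $\gamma\in\Gamma_m$ \emph{large} if $|y|>x_m$. Such a pair belongs to $B_{m-2}$. The part of $\Lambda(f_t)$ with $\gamma\in\Gamma_m$ equals $U^m_t+P^m_t-D_m(t)$, where $U^m$ is the process of Lemma \ref{l:small} with $x=x_m$, and
\[
P^m_t=\int_{\gamma\in\Gamma_m,\,|y|>x_m}yf_t\,d\pi,\qquad
D_m(t)=\int_{\gamma\in\Gamma_m,\,x_m<|y|\le1}y\,\frac{1-e^{-\gamma t}}\gamma\,d\mu .
\]
All these terms are c\`adl\`ag, and so is the part of $Y$ with $\gamma<N_{k_0+2}$. For each fixed $t$ the sum over all blocks converges in probability to $Y_t$. It is therefore enough to show that the three series converge uniformly on $[0,1]$ a.s.

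For $\sum_mU^m$ this follows from Lemma \ref{l:small} and the Borel--Cantelli lemma. For $\sum_mD_m$ it follows from $|D_m|\le\mu(B_{m-2})/N_m\le mN_m^{-3/4}$.

\smallskip
\emph{Step 4: slicing the large jumps.} Put $d_i=C(i-1,i+2)$ for $i>k_0$, so that $\sum_i d_i<\infty$. Let $(\gamma,y)\notin B_{k_0}$ be large, with $\gamma\in\Gamma_m$. Let $j$ be the least index with $(\gamma,y)\in B_j$. Then $k_0<j\le m-2$ and
\[
|y|\le C(j-1,m)\le\sum_{i=j}^{m-2}d_i .
\]
For each $i$ in this sum we have $(\gamma,y)\in B_i$ and $\gamma\ge N_{i+2}$. Hence
\begin{equation}\label{e:slice}
|y|e^{-\gamma u}\le\sum_{i>k_0}d_i\,1_{B_i}(\gamma,y)\,e^{-N_{i+2}u},\qquad u\ge0 .
\end{equation}
Fix an outcome with the properties found in Step 2. For large $p$, no point of $\pi$ in $(0,1]\times B_{k_0}$ has $\gamma\ge N_p$. Then \eqref{e:slice} gives
\[
\sup_{t\le1}\sum_{m\ge p}|P^m_t|\le\sum_{i>k_0}d_iS_{i,p},\qquad
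S_{i,p}=\sup_{t\le1}\int_{(0,t]\times B_i}1_{\{\gamma\ge N_p\}}e^{-N_{i+2}(t-s)}\,d\pi .
\]
For each $i$ we have $S_{i,p}=0$ when $p$ is large, since only finitely many points are involved. For all large $i$, separation gives $S_{i,p}\le\sum_{l\ge0}e^{-l}<2$ for every $p$. By dominated convergence, $\sum_id_iS_{i,p}\to0$ as $p\to\infty$. So $\sum_mP^m$ converges uniformly.
\end{proofof}

\begin{proofof}{Lemma \ref{l:small}}
In this proof $\Lambda$ refers only to the noise that defines $U$. Put $\lambda=2^{m-1}/x$, so that $\Psi_m(\lambda)\le2^m$. For $\gamma\in\Gamma_m$ and $|y|\le x$ we have $\cosh(\lambda y)-1\le\sqrt{N_m}\le\sqrt\gamma$, so the truncation in $\Psi_m(\lambda)$ has no effect on these points. We also have
\[
e^{\theta a}-1-\theta a\le2(\cosh(\theta a)-1)\le2\theta^2(\cosh a-1),\qquad|\theta|\le1,\ a\in\R .
\]
Consequently, if $|g|\le1$ and $\gamma\int g(s,\gamma)^2ds\le1$ for all $\gamma\in\Gamma_m$, then
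\begin{equation}\label{e:mgf}
\E e^{\pm\lambda\Lambda(g)}\le e^{2\Psi_m(\lambda)}\le N_m^2 .
\end{equation}
Let $K=\lceil N_{m+1}\rceil\le2N_m^2$ and $\Delta=1/K$. The bound \eqref{e:mgf} applies to $f_t$, to $1_{(t,t+\Delta]}$ and to $\Delta\gamma f_t$. By \eqref{e:MV},
\[
\sup_{t\le u\le t+\Delta}|U_u|\le|U_t|+\sup_{t\le u\le t+\Delta}|M_u-M_t|+\int_t^{t+\Delta}|V_u|\,du .
\]
Each of the three terms exceeds $10x$ with probability at most $2N_m^2e^{-10\lambda x}=2N_m^{-3}$. This follows from \eqref{e:mgf}, by Markov's inequality for the first term, by Doob's inequality for the second, and by Jensen's and Markov's inequalities for the third. Summing over $t=0,\Delta,\ldots,(K-1)\Delta$ gives the bound $6KN_m^{-3}\le12/N_m$.
\end{proofof}

\section{The cylindrical c\`adl\`ag property}\label{s:cyl}

We return to the evolution equation and let $z$ vary. Write $J_z$ and $G_z$ for the quantities associated with \eqref{e:qmu}, and put $\bar\nu_n(r)=\nu_n(|y|>r)$. Define
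\[
J^*(k,m)=\sup_nJ_{e_n}(k,m),\qquad G^*(m)=\sup_nG_{e_n}(m).
\]
These numbers are computed from one coordinate at a time. Namely, $J^*(k,m)$ is the infimum of all $x>0$ such that $\bar\nu_n(x)\le N_k$ whenever $N_k\le\gamma_n<N_m$. Likewise, $G^*(m)$ is the infimum of all $x>0$ such that
\[
\frac{4^mq_n}{2x^2}+\int\Big[\big(\cosh(2^my/x)-1\big)\wedge\sqrt{\gamma_n}\,\Big]\nu_n(dy)\le2^m\gamma_n\qquad\text{whenever }\gamma_n\in\Gamma_m .
\]

\begin{theorem}\label{thm:cyl}
Assume that $X$ is $H$-valued. Then $X$ is cylindrically c\`adl\`ag if and only if the following three conditions hold:
\begin{gather}
\sum_n\sup_{r\ge R}\Big(\bar\nu_n(r)-\frac R{r^2}\Big)_+<\infty\quad\text{for some }R\ge1,\label{e:L}\\
\sum_iJ^*(k_i,k_{i+1})^2<\infty\quad\text{for all integers }0\le k_1<k_2<\cdots,\label{e:Jstar}\\
\sum_mG^*(m)^2<\infty .\label{e:Gstar}
\end{gather}
\end{theorem}

When the coordinates of the noise are multiples of copies of one process with jumps, only the first condition remains.

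\begin{col}\label{c:iid}
Let $Z^{(n)}=\sigma_nL^{(n)}$, where $\sigma_n\ge0$ and the $L^{(n)}$ are independent copies of a L\'evy process with L\'evy measure $\nu\ne0$. If $X$ is $H$-valued, then it is cylindrically c\`adl\`ag if and only if \eqref{e:L} holds.
\end{col}

\begin{ex}
If $\sigma_n=1$ for all $n$, the terms in \eqref{e:L} are equal, and the condition becomes
\[
\limsup_{r\to\infty}r^2\nu(|y|>r)<\infty .
\]
By contrast, \eqref{e:oldsuf} holds for all $z\in H$ only if $\int y^2\nu(dy)<\infty$.

If $L^{(n)}$ is $\alpha$-stable with $0<\alpha<2$, the $n$th term in \eqref{e:L} increases with $\sigma_n$, and for small $\sigma_n$ it is a constant multiple of $\sigma_n^{2\alpha/(2-\alpha)}$. We recover the condition $\sum_n\sigma_n^{2\alpha/(2-\alpha)}<\infty$ of \cite{BGT}, now without symmetry.
\end{ex}

\begin{proofof}{Theorem \ref{thm:cyl}}
Let $X'$ be an independent copy of $X$. The coordinates of $X_1-X_1'$ are independent, symmetric and a.s.\ square summable, so their sum converges a.s. By the proof of Proposition \ref{p:rep}, the pair \eqref{e:qmu} with all $z_n=1$ is admissible. In particular $J^*$ and $G^*$ are finite, and
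\begin{equation}\label{e:Hval}
\sum_n\frac{\bar\nu_n(1)}{1+\gamma_n}<\infty .
\end{equation}
Both $J_z$ and $G_z$ are positively homogeneous in $z$. Moreover, $J_z(k,m)$ depends only on the $z_n$ with $N_k\le\gamma_n<N_m$, and $G_z(m)$ only on those with $\gamma_n\in\Gamma_m$.

\smallskip
\emph{Necessity.} Suppose that \eqref{e:L} fails for every $R$. We use the usual argument for inclusions between Musielak--Orlicz sequence spaces. The terms of the series are finite, so its tails diverge. We can thus choose disjoint finite sets $F_1,F_2,\ldots$ and numbers $r_n\ge2^j$, $n\in F_j$, such that
\[
\bar\nu_n(r_n)>2^j/r_n^2\quad(n\in F_j),\qquad\sum_{n\in F_j}\bar\nu_n(r_n)\ge1,
\]
and such that the last sum is less than $1$ without its final term. Then $\sum_{n\in F_j}r_n^{-2}\le2^{-j}+4^{-j}$. Hence $z=\sum_j\sum_{n\in F_j}e_n/r_n$ belongs to $H$. For this vector $\mu(|y|>1)=\infty$, so \eqref{J} fails by Remark \ref{r:tail}.

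Suppose that a series in \eqref{e:Jstar} diverges. For each of its nonzero terms choose $n_i$ with $J_{e_{n_i}}(k_i,k_{i+1})\ge\frac12J^*(k_i,k_{i+1})$. Necessarily $N_{k_i}\le\gamma_{n_i}<N_{k_{i+1}}$. Choose $a_i\ge0$ with $\sum a_i^2<\infty$ and $\sum a_iJ^*(k_i,k_{i+1})=\infty$. For $z=\sum a_ie_{n_i}$ we have $J_z(k_i,k_{i+1})=a_iJ_{e_{n_i}}(k_i,k_{i+1})$, so \eqref{J} fails. In the same way, if \eqref{e:Gstar} fails, then \eqref{G} fails for some $z\in H$. In each case Theorem \ref{thm:nec} shows that $X$ is not cylindrically c\`adl\`ag.

\smallskip
\emph{Sufficiency.} Let $\|z\|\le1$ and let $R$ be as in \eqref{e:L}. Let $\nu_n'$ and $\nu_n''$ be the restrictions of $\nu_n$ to $|y|\le R$ and $|y|>R$, and let $\mu=\mu'+\mu''$ be the corresponding decomposition. It suffices to treat the pairs $(0,\mu'')$ and $(q,\mu')$ separately.

By \eqref{e:L} and \eqref{e:Hval}, there is a constant $C$ such that for $0<x\le1$
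\[
\mu''(|y|>x)=\sum_{n:\,z_n\ne0}\bar\nu_n\Big(R\vee\frac x{|z_n|}\Big)\le\frac C{x^2},\qquad\mu''(\gamma\in\Gamma_m)\le CN_m^2 .
\]
So $(0,\mu'')$ satisfies \eqref{e:log}, and for this pair
\[
v_m\le\frac C{N_m}\int_0^12x\,(x^{-2}\wedge N_m^2)\,dx=\frac{C(1+2^{m+1})}{N_m}.
\]
By Corollary \ref{c:gauss}, the corresponding process has a c\`adl\`ag modification.

Let $J'_z$, $G'_z$ and $\Psi_m'$ refer to $(q,\mu')$. We claim that for $k\ge1$
\begin{equation}\label{e:Jz}
J'_z(k,m)\le J^*(k-1,m)+RN_{k-1}^{-1/2}.
\end{equation}
Indeed, if $x$ exceeds the right-hand side and $N_k\le\gamma_n<N_m$, then
\[
\nu_n'(|z_ny|>x)\le N_{k-1}1_{\{R|z_n|>x\}}\le N_{k-1}R^2z_n^2/x^2\le N_kz_n^2 ,
\]
and it remains to sum over $n$.

Next we claim that, for all $m$ beyond a threshold that depends only on $R$,
\begin{equation}\label{e:Gz}
G'_z(m)\le2x,\qquad\text{where } x=G^*(m)+2u+2^{-m},\quad u=J^*(m-2,m+1).
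\end{equation}
Put $\lambda=2^m/x\le4^m$. We estimate the contribution to $\Psi_m'(\lambda/2)$ of a coordinate with $\gamma_n\in\Gamma_m$. For $|y|\le u$ we have $\lambda|y|\le2^{m-1}$, and so
\[
\cosh(\lambda z_ny/2)-1\le\tfrac14z_n^2(\cosh(\lambda y)-1)=\tfrac14z_n^2\big[(\cosh(\lambda y)-1)\wedge\sqrt{\gamma_n}\,\big].
\]
Since $x>G^*(m)$, these jumps and the Gaussian part together contribute at most $2^{m-2}z_n^2$. For $u<|y|\le R$ we use $\bar\nu_n(u)\le N_{m-2}=N_m^{1/4}$ and the inequality
\begin{equation}\label{e:cap}
(\cosh a-1)\wedge\sqrt\gamma\le\sqrt\gamma\,(a^2\wedge1),\qquad\gamma\ge1 .
\end{equation}
These jumps contribute at most $N_m^{-1/4}16^mR^2z_n^2$, which is at most $z_n^2$ for large $m$. Thus $\Psi_m'(\lambda/2)\le2^{m-2}+1\le2^m$, and \eqref{e:Gz} follows.

By homogeneity, the right-hand sides of \eqref{e:Jz} and \eqref{e:Gz} may be multiplied by the norm of the projection of $z$ onto the coordinates with $N_k\le\gamma_n<N_m$ and with $\gamma_n\in\Gamma_m$, respectively. By the Cauchy--Schwarz inequality and \eqref{e:Gstar}, the pair $(q,\mu')$ then satisfies \eqref{J} and \eqref{G}, provided that
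\[
\sum_{i\ge2}J^*(k_i-1,k_{i+1})^2<\infty,\qquad\sum_{m\ge2}J^*(m-2,m+1)^2<\infty .
\]
Split the first sum according to the parity of $i$, and the second according to the residue of $m$ modulo $3$. Within each part the intervals of indices do not overlap, so each part is a subseries of a series in \eqref{e:Jstar}. Theorem \ref{thm:suf} completes the proof.
\end{proofof}

\begin{proofof}{Corollary \ref{c:iid}}
We show that \eqref{e:L} implies the other two conditions. Choose $r_0>0$ with $\nu(|y|>r_0)>0$. Taking $r=\sigma_nr_0$ in \eqref{e:L} shows that $(\sigma_n)$ is bounded. Hence
\[
C=\sup_n\Big(q_n+\int(y^2\wedge1)\,\nu_n(dy)\Big)<\infty .
\]
The rest of the proof uses only this bound. If $N_k\ge C$, then $J^*(k,m)\le(C/N_k)^{1/2}$. By \eqref{e:cap}, for $z=e_n$ and $\lambda\ge1$ we have $\Psi_m(\lambda)\le C\lambda^2N_m^{-1/2}$. So $G^*(m)\le2^mN_m^{-1/4}$ when $2^m\ge C$. These estimates give \eqref{e:Jstar} and \eqref{e:Gstar}.
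\end{proofof}

\section{C\`adl\`ag modification of superpositions of Ornstein--Uhlenbeck processes}\label{s:sup}

Let the noise now be defined for all $s\in\R$. Assume that
\[
\int\frac{q(d\gamma)}\gamma+\int\!\!\int_0^\infty(y^2e^{-2\gamma s}\wedge1)\,ds\,\mu(d\gamma,dy)<\infty .
\]
As in Section \ref{s:rep}, for any constant $c$ the stationary process
\[
\bar Y_t=c+\Lambda\big(e^{-\gamma(t-s)}1_{\{s\le t\}}\big),\qquad t\in\R,
\]
is then well defined. The usual supOU processes correspond to $q=q_0\Pi$ and $\mu=\Pi\otimes\nu$, where $q_0\ge0$, $\Pi$ is a measure on $(0,\infty)$ and $\nu$ is a L\'evy measure. The power-weighted supOU processes of \cite{GKS} correspond to the image of $\Pi\otimes\nu$ under $(\gamma,y)\mapsto(\gamma,\gamma^\beta y)$, $\beta>0$.

\begin{theorem}\label{thm:sup}
The process $\bar Y$ has a c\`adl\`ag modification if and only if \eqref{J} and \eqref{G} hold. Otherwise every modification is a.s.\ unbounded on every nondegenerate interval.
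\end{theorem}

\begin{rem}
In particular, by Corollary \ref{c:gauss} and Remark \ref{r:tail}, a supOU process with $\nu\ne0$ has a c\`adl\`ag modification if and only if $\Pi$ is finite. In \cite[Corollary 1]{GKS} a modification is obtained when $\int_1^\infty\gamma^\va\,\Pi(d\gamma)<\infty$ for some $\va>0$. The negative result recalled there assumes that $\Pi$ is infinite and that $\nu$ has unbounded support.
\end{rem}

\begin{proofof}{Theorem \ref{thm:sup}}
For $t\in[1/2,1]$ write $\bar Y_t=c+\Lambda(f_t)+R_t$, where $R$ comes from the noise with $s\le0$. The points with $|y|>1$ contribute to $R$ a series of continuous functions. It is dominated by the absolutely convergent series at $t=0$, so its sum is continuous. The remaining part $R'$ satisfies
\[
\E(R'_t-R'_u)^2\le|t-u|^2\,\sup_{\gamma>0}(\gamma^2e^{-\gamma})\Big(\int\frac{q(d\gamma)}{2\gamma}+\int_{|y|\le1}\frac{y^2}{2\gamma}\,d\mu\Big)
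\]
for $t,u\in[1/2,1]$. By Kolmogorov's criterion, $R$ has a continuous modification on $[1/2,1]$. Theorems \ref{thm:nec} and \ref{thm:suf} now give both assertions on this interval, and stationarity extends them to $\R$.
\end{proofof}

\end{document}
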